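# SEPARATING THE HALFWAY CARDINAL CHARACTERISTICS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the consistency of $\operatorname{cov}(\mathcal N)<\mathfrak r_{1/2}<\operatorname{add}(\mathcal M)=\operatorname{cof}(\mathcal M)<\mathfrak s_{1/2}<\operatorname{non}(\mathcal N)$. This strengthens the main consistency results of Farkas, Klausner and Lischka and answers two of their questions. We also show that $\mathfrak s_{1/2\pm\varepsilon}$ and $\mathfrak r_{1/2\pm\varepsilon}$ can depend on $\varepsilon$, with a jump at any prescribed point, and that they can differ from $\mathfrak s_{1/2}$ and $\mathfrak r_{1/2}$ for all $\varepsilon$ simultaneously.

## 1. Introduction

For $S,X\in[\omega]^\omega$, consider the ratios $|S\cap X\cap n|/|X\cap n|$. The set $S$ *bisects* $X$ if they tend to $1/2$. For $\varepsilon\in(0,1/2)$, it *$\varepsilon$-almost bisects* $X$ if almost all of them lie in $(1/2-\varepsilon,1/2+\varepsilon)$. These notions come from [BHK+23], and they give rise to the cardinals

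$$\mathfrak s_{1/2}=\min\{|\mathcal S| \mid \text{every } X\in[\omega]^\omega \text{ is bisected by some } S\in\mathcal S\},$$
$$\mathfrak r_{1/2}=\min\{|\mathcal R| \mid \mathcal R\subseteq[\omega]^\omega\text{ and no } S \text{ bisects every } X\in\mathcal R\},$$

and to their $\varepsilon$-almost versions $\mathfrak s_{1/2\pm\varepsilon}$ and $\mathfrak r_{1/2\pm\varepsilon}$. By [BHK+23, Theorem 2.4] and [FKL23, Theorem 3.4],

$$\operatorname{cov}(\mathcal M)\le\mathfrak s_{1/2\pm\varepsilon}\le\mathfrak s_{1/2}\le\operatorname{non}(\mathcal N),\qquad \operatorname{cov}(\mathcal N)\le\mathfrak r_{1/2}\le\mathfrak r_{1/2\pm\varepsilon}\le\operatorname{non}(\mathcal M).\tag{1}$$

Farkas, Klausner and Lischka [FKL23] obtained models of $\operatorname{cof}(\mathcal M)<\mathfrak s_{1/2}$ and of $\mathfrak r_{1/2}<\operatorname{add}(\mathcal M)$. Valderrama [Val24] independently obtained $\mathfrak r_{1/2}<\mathfrak b$ and the stronger inequality $\mathfrak i<\mathfrak s_{1/2}$, and in [Val25] he answered Questions E and F of [FKL23]. These papers leave it open whether the four inequalities in (1) that do not involve $\mathcal M$ can be strict.

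**Question A** ([FKL23, Questions A and C]). *Can $\mathfrak s_{1/2}$ be smaller than $\operatorname{non}(\mathcal N)$? Can $\mathfrak r_{1/2}$ be larger than $\operatorname{cov}(\mathcal N)$?*

**Question B** (see [BHK+23, Question A] and [FKL23, Sections 2 and 3]). *Can $\mathfrak s_{1/2\pm\varepsilon}$ and $\mathfrak r_{1/2\pm\varepsilon}$ differ from $\mathfrak s_{1/2}$ and $\mathfrak r_{1/2}$? Can they depend on $\varepsilon$?*

We answer all of these positively.

In section 2, we collect the preservation theorems we need.

In section 3, we add a bisecting real without adding a random real, and construct a single model (Theorem 3.4) of

$$\operatorname{cov}(\mathcal N)<\mathfrak r_{1/2}<\operatorname{add}(\mathcal M)=\operatorname{cof}(\mathcal M)<\mathfrak s_{1/2}<\operatorname{non}(\mathcal N).$$

Here $\mathcal N$ can even be replaced by the smaller ideal $\mathcal{HDZ}$ of sets of Hausdorff dimension zero.

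In section 4, we introduce a forcing notion that adds an almost bisecting real with a prescribed error.

In section 5, we show that iterating this forcing does not produce reals with a smaller error (Theorem 5.5). In particular, for any $0<\varepsilon<\varepsilon'<1/2$ it is consistent that

$$\mathfrak r_{1/2\pm\varepsilon}<\mathfrak r_{1/2\pm\varepsilon'}=\mathfrak s_{1/2\pm\varepsilon'}<\mathfrak s_{1/2\pm\varepsilon}.$$

It is also consistent that $\mathfrak r_{1/2}<\mathfrak r_{1/2\pm\varepsilon}=\mathfrak s_{1/2\pm\varepsilon}<\mathfrak s_{1/2}$ holds for all $\varepsilon$ at once.

In section 6, we note a ZFC restriction on combining the two constructions and list what remains open.

## 2. Relational Systems and Preservation

We use the preservation theory of Judah and Shelah [JS90], in the form presented in [FFMM18].

**Definition 2.1.** A *Polish relational system* is a triple $\mathbf R=(\mathcal X,\sqsubset,\mathcal Y)$, where $\mathcal X$ is a perfect Polish space, $\mathcal Y\neq\varnothing$ is an analytic subspace of a Polish space, and $\sqsubset$ is an increasing union of closed relations $\sqsubset_n\,\subseteq\mathcal X\times\mathcal Y$ such that all sets $\{x\mid x\sqsubset_n y\}$ are nowhere dense.

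A point $x$ is *unbounded over* a set $H$ if $x\not\sqsubset y$ for all $y\in\mathcal Y\cap H$. A forcing notion is *$\mathbf R$-good* if for each name $\dot y$ for an element of $\mathcal Y$ there is a countable $H\subseteq\mathcal Y$ such that $\Vdash x\not\sqsubset\dot y$ for every $x$ unbounded over $H$.

A Cohen real over a model is unbounded over that model.

**Theorem 2.2** (see [JS90] and [FFMM18, Section 2]). *Finite support iterations of $\mathbf R$-good ccc forcing notions are $\mathbf R$-good.*

The next theorem combines results of Blass and Shelah, of Brendle and Fischer, and of Mejía.

**Theorem 2.3** (see [FFMM18, Section 3]). *Let $M\subseteq N$ be transitive models of ZFC, and let $\mathbb P\in M$ and $\mathbb P'\in N$ be finite support iterations of ccc forcing notions of the same length. Suppose that at every stage one of the following holds:*

(a) *each iteration uses the Hechler forcing of its own intermediate model;*

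(b) *both use the same forcing notion, taken from the smaller intermediate model;*

(c) *$\mathbb P$ uses the trivial forcing.*

*If $G$ is $\mathbb P'$-generic over $N$, then $G\cap\mathbb P$ is $\mathbb P$-generic over $M$. Moreover, suppose that $\mathbf R$ is coded in $M$ and that Hechler forcing is $\mathbf R$-good in all generic extensions of $M$. Then every $x\in N$ which is unbounded over $M$ is unbounded over $M[G\cap\mathbb P]$.*

**Example 2.4.** We need two Polish relational systems.

(1) Let $\mathcal A$ be the compact space of sequences $A$ with $A(n)\subseteq{}^n2$ and $|A(n)|\le2^{\sqrt n}$. Let $\mathcal Y$ consist of the sequences $\varphi$ with $\varphi(n)\subseteq{}^n2$ for which there is $c\in\omega$ such that $|\varphi(n)|\le(n+2)^c$ for all $n$. Let $\mathbf H=(\mathcal A,\sqsubset,\mathcal Y)$, where $A\sqsubset\varphi$ iff $\varphi(n)\not\subseteq A(n)$ for almost all $n$.

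Since $\sum_n2^{\sqrt n-sn}<\infty$ for all $s>0$, the set
$$N_A=\{z\in2^\omega\mid z{\restriction}n\in A(n)\text{ for infinitely many }n\}$$
has Hausdorff dimension zero. Note that $z\notin N_A$ iff $A\sqsubset(\{z{\restriction}n\})_{n\in\omega}$.

(2) As in [FKL23], take an interval partition $(I_k)$ with $|I_0|\ge2$ and $|I_k|>2^k|I_{<k}|$. Let $\mathcal O=\prod_k\{E\subseteq I_k\mid |E|\ge|I_k|/2\}$, and let $\mathbf E=(\mathcal O,\neq^*,\mathcal O)$, where $\neq^*$ is eventual difference.

For $x\in\mathcal O$ put $\hat x=\bigcup_kx(k)$. For $S\subseteq\omega$ let $y_S(k)$ be the larger of $S\cap I_k$ and $I_k\setminus S$ (either one in case of a tie). If $x(k)=y_S(k)$, then the proportion of $S$ in $\hat x\cap I_{\le k}$ is within $2^{1-k}$ of $0$ or $1$. Hence, if $S$ $\varepsilon$-almost bisects $\hat x$, then $x\neq^*y_S$.

**Fact 2.5.** *Every $\sigma$-centred forcing notion is $\mathbf H$-good and $\mathbf E$-good.*

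*Proof.* This is the standard argument. Let $\dot y$ be a name for an element of $\mathcal Y$ or $\mathcal O$. In the first case we may assume that $c$ is fixed, by treating each $c$ separately. Let $C_m$, $m\in\omega$, be non-empty centred sets covering the forcing. As $\dot y(n)$ has finitely many possible values, there is one, $y_m(n)$, that no condition in $C_m$ excludes. Then $H=\{y_m\mid m\in\omega\}$ is as required. $\square$

## 3. A Model of $\operatorname{cof}(\mathcal M)<\mathfrak s_{1/2}<\operatorname{non}(\mathcal N)$

We identify $2^\omega$ with $\mathcal P(\omega)$ and write $\mu$ for its usual measure. For $X=\{x_0<x_1<\dots\}$ and $k\ge1$, let

$$a_{X,k}(z)=\frac1{k^4}\sum_{i<k^4}(-1)^{z(x_i)},\qquad B_{X,k}=\{z\in2^\omega\mid|a_{X,k}(z)|>1/k\}.$$

Then $\int a_{X,k}^2\,d\mu=k^{-4}$ and $\int a_{X,k}^4\,d\mu\le3k^{-8}$. In particular, $\mu(B_{X,k})\le k^{-2}$. Since $(k+1)^4/k^4\to1$, any $z$ that lies in only finitely many $B_{X,k}$ bisects $X$.

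**Definition 3.1.** For $\mathcal R\subseteq[\omega]^\omega$, let $\mathbb Q(\mathcal R)$ consist of the sets of positive measure of the form

$$p=C\setminus\bigcup_{X\in\mathcal X}\ \bigcup_{k\ge k_0}B_{X,k},\tag{2}$$

where $C$ is clopen, $\mathcal X\subseteq\mathcal R$ is finite and $k_0\ge1$. The order is inclusion. For $m\ge1$, let $Q_m$ be the set of conditions of measure at least $1/m$ that have a representation (2) in which $|\mathcal X|\le m$ and $C$ depends on at most $m$ coordinates.

We can increase $k_0$ in (2) by shrinking $C$. Therefore the intersection of finitely many conditions is a condition whenever it has positive measure, and $\mathbb Q(\mathcal R)$ is ccc in every model containing $\mathcal R$. The members of a generic filter have exactly one common point. Since $\sum_k\mu(B_{X,k})<\infty$, a density argument shows that this point bisects every $X\in\mathcal R$.

The key fact is that, in any finite partition of $2^\omega$, polylogarithmically many pieces suffice to meet all conditions in $Q_m$. We find them by random sampling, as in the usual existence proof for small almost $d$-wise independent sample spaces.

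Say that $g\in L^2(\mu)$ has *degree at most $d$* if it lies in the closed linear span of the functions depending on at most $d$ coordinates. For such $g$, Bonami's inequality (see [O'D14, Theorem 9.21]) states that

$$\|g\|_q\le(q-1)^{d/2}\|g\|_2\qquad\text{for all }q\ge2.\tag{3}$$

**Lemma 3.2.** *For every $m\geq 1$ there are $d,K\in\omega$ with the following property. If $L\ge1$ is an integer, $|Y|\le2^L$ and $F\colon2^\omega\to Y$ is Borel, then there is $Z\subseteq Y$ such that $|Z|\le KL^d$ and $\mu(p\cap F^{-1}[Z])>0$ for all $p\in Q_m$.*

*Proof.* Let $\gamma=1/(4m)$, choose $k_1$ with $3m\sum_{k\ge k_1}k^{-2}\le\gamma$, and put $d=m+mk_1^4$ and $K=2^{d+3}\gamma^{-4}$. Let $P$ be the orthogonal projection onto the functions of degree at most $d$.

Write $E_y=F^{-1}\{y\}$. Let $f_y=1_{E_y}/\mu(E_y)$ if $\mu(E_y)\ge\gamma^22^{-L-1}$, and let $f_y=0$ otherwise. The fibres of the second kind have total measure at most $\gamma^2/2$. For those of the first kind, Hölder's inequality and (3) with $q=2L$ give

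$$\|Pf_y\|_2^2=\int f_y\,Pf_y\,d\mu\le\mu(E_y)^{-1/q}\,\|Pf_y\|_q\le\frac2\gamma(2L)^{d/2}\|Pf_y\|_2.$$

So $\|Pf_y\|_2^2\le4\gamma^{-2}(2L)^d$ for all $y$. (This is the familiar level-$d$ inequality.)

Let $N=KL^d$. Pick $y_1,\dots,y_N$ independently, each equal to $y$ with probability $\mu(E_y)$, and put $f=\frac1N\sum_if_{y_i}$. The mean of $f$ is the indicator of the union of the fibres of the first kind. Splitting into bias and variance, we obtain

$$\mathbb E\,\|P(f-1)\|_2^2\le\frac{\gamma^2}2+\frac{4\gamma^{-2}(2L)^d}N=\gamma^2.$$

Fix an outcome with $\|P(f-1)\|_2\le\gamma$, and let $Z=\{y_1,\dots,y_N\}$. Then $f\ge0$, $f$ vanishes outside $F^{-1}[Z]$, and

$$\Big|\int fg\,d\mu-\int g\,d\mu\Big|\le\gamma\|g\|_2\qquad\text{for all $g$ of degree at most $d$.}\tag{4}$$

Applying (4) to $g=a_{X,k}^2$, which has degree at most $2$, we get for all $X$ and $k$

$$\int_{B_{X,k}}f\,d\mu\le k^2\int f a_{X,k}^2\,d\mu\le(1+\sqrt3\gamma)k^{-2}\le3k^{-2}.$$

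Now let $p\in Q_m$, with a representation (2) witnessing this. The set $C'=C\setminus\bigcup_{X\in\mathcal X}\bigcup_{k_0\le k<k_1}B_{X,k}$ contains $p$ and depends on at most $d$ coordinates. Applying (4) to $1_{C'}$, we conclude that

$$\int_pf\,d\mu\ge\int_{C'}f\,d\mu-3m\sum_{k\ge k_1}k^{-2}\ge\frac1m-2\gamma>0.\qquad\square$$

**Lemma 3.3.** *$\mathbb Q(\mathcal R)$ is $\mathbf H$-good for every $\mathcal R\subseteq[\omega]^\omega$.*

*Proof.* Let $\dot\varphi$ be a name for an element of $\mathcal Y$. Again we may assume that its exponent $c$ is fixed. Fix $m$ and $n$, and take $d,K$ from Lemma 3.2. The set $Y$ of subsets of ${}^n2$ of size at most $(n+2)^c$ has at most $2^L$ elements, where $L=(n+2)^{c+1}$. We claim that there is $Z\subseteq Y$ with $|Z|\le KL^d$ such that no condition in $Q_m$ forces $\dot\varphi(n)\notin Z$.

Otherwise, for each $Z$ of size at most $KL^d$, choose $p_Z\in Q_m$ forcing $\dot\varphi(n)\notin Z$. The sets $p_Z$ generate a finite algebra. If $E$ is an atom of positive measure, then the conditions $p_Z$ containing $E$ have a common extension. Some further extension forces $\dot\varphi(n)=y_E$ for some $y_E\in Y$. Thus $y_E\notin Z$ whenever $E\subseteq p_Z$. Let $F$ be equal to $y_E$ on each such $E$, and constant on the union of the null atoms. Then $p_Z\cap F^{-1}[Z]$ is null for every $Z$, contradicting Lemma 3.2.

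Take $Z$ as in the claim and put $\varphi_m(n)=\bigcup Z$. Since $d$ and $K$ do not depend on $n$, we have $\varphi_m\in\mathcal Y$. Suppose that $A$ is unbounded over $\{\varphi_m\mid m\ge1\}$, and let $p$ be a condition, say $p\in Q_m$. There are arbitrarily large $n$ with $\varphi_m(n)\subseteq A(n)$. For each of them, some extension of $p$ forces $\dot\varphi(n)\subseteq\varphi_m(n)\subseteq A(n)$. Hence $\Vdash A\not\sqsubset\dot\varphi$. $\square$

To control both sides of the diagram at once, we use a system of iterations indexed by a power set, as in [Mej18].

**Theorem 3.4.** *Let $\aleph_1\le\theta\le\kappa\le\nu\le\lambda$ be cardinals such that $\theta$ and $\kappa$ are regular, $\nu^{<\theta}=\nu$ and $\lambda^{\aleph_0}=\lambda$. Then there is a ccc extension in which, for all $\varepsilon\in(0,1/2)$,*

$$\operatorname{cov}(\mathcal N)=\operatorname{cov}(\mathcal{HDZ})=\aleph_1,\qquad\mathfrak r_{1/2}=\mathfrak r_{1/2\pm\varepsilon}=\theta,\qquad\operatorname{add}(\mathcal M)=\operatorname{cof}(\mathcal M)=\kappa,$$
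$$\mathfrak s_{1/2\pm\varepsilon}=\mathfrak s_{1/2}=\nu,\qquad\operatorname{non}(\mathcal{HDZ})=\operatorname{non}(\mathcal N)=\mathfrak c=\lambda.$$

*In particular, over a model of GCH these five values can be $\aleph_1,\dots,\aleph_5$.*

*Proof.* Let $\pi$ be the ordinal product $\nu\cdot\kappa$. To each odd $\alpha<\pi$ assign a set $a_\alpha\in[\nu]^{<\theta}$, using each such set cofinally often. For all $a\subseteq\nu$ simultaneously, define finite support iterations $(\mathbb P_{a,\alpha})_{\alpha\le\pi}$, with extensions $V_{a,\alpha}$, as follows.

- $\mathbb P_{a,0}$ adds Cohen reals $A_\zeta\in\mathcal A$ for $\zeta<\lambda$ and $x_\xi\in\mathcal O$ for $\xi\in a$.
- At even $\alpha$, force with the Hechler forcing of $V_{a,\alpha}$.
- At odd $\alpha$, force with $\mathbb Q([\omega]^\omega\cap V_{a_\alpha,\alpha})$ if $a_\alpha\subseteq a$, and trivially otherwise. Call the generic real $S_\alpha$.

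By Theorem 2.3, applied inductively, $V_{a,\alpha}\subseteq V_{b,\alpha}$ for $a\subseteq b$, so the definition makes sense. Our model is $V_{\nu,\pi}$. Counting names gives $\mathfrak c=\lambda$. Since $\operatorname{cf}(\pi)=\kappa$ and Hechler reals are added cofinally often, $\operatorname{add}(\mathcal M)=\operatorname{cof}(\mathcal M)=\kappa$.

By induction on $\alpha$, every condition in $\mathbb P_{\nu,\alpha}$ and every nice $\mathbb P_{\nu,\alpha}$-name for a real comes from $\mathbb P_{a,\alpha}$ for some $a\in[\nu]^{<\theta}$. Indeed, a nice name involves countably many conditions, and a condition involves finitely many Cohen coordinates, names for reals and sets $a_\beta$. Since $\theta\le\operatorname{cf}(\pi)$ is regular, any family of fewer than $\theta$ reals is contained in $V_{a_\alpha,\alpha}$ for some odd $\alpha$. The set $S_\alpha$ bisects all infinite subsets of $\omega$ in that model. Hence $\mathfrak r_{1/2}\ge\theta$ and $\mathfrak s_{1/2}\le|\pi|=\nu$.

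By Theorem 2.3 and Fact 2.5, $x_\xi$ is $\mathbf E$-unbounded over $V_{\nu\setminus\{\xi\},\pi}$. So a set $S\in V_{a,\pi}$ can $\varepsilon$-almost bisect $\hat x_\xi$ only if $\xi\in a$. Thus each $S$ does so for fewer than $\theta$ indices $\xi<\nu$. It follows that $\mathfrak r_{1/2\pm\varepsilon}\le\theta$ and $\mathfrak s_{1/2\pm\varepsilon}\ge\nu$.

Finally, in $W=V[(A_\zeta)_{\zeta<\lambda}]$, each $\varphi\in\mathcal Y$ satisfies $A_\zeta\sqsubset\varphi$ for only countably many $\zeta$. By Fact 2.5, Lemma 3.3 and Theorem 2.2, $V_{\nu,\pi}$ is an extension of $W$ by an $\mathbf H$-good forcing, so the same holds there. Hence each $z\in2^\omega$ belongs to all but countably many of the sets $N_{A_\zeta}$. This gives $\operatorname{cov}(\mathcal{HDZ})\le\aleph_1$ and $\operatorname{non}(\mathcal{HDZ})\ge\lambda$. The remaining equalities follow from $\mathcal{HDZ}\subseteq\mathcal N$ and (1). $\square$

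## 4. Adding Almost Bisecting Reals

Santha and Vazirani [SV86] considered random sequences in which each bit, given the earlier ones, has a probability in $[1/2-\tau,1/2+\tau]$ chosen by an adversary. They showed that no function of such a sequence is guaranteed to be less biased than a single bit. We develop a forcing analogue. The reweighting of measures below is modelled on the short proof of their theorem due to Reingold, Vadhan and Wigderson. The supermartingales and upper expectations are those of game-theoretic probability (see [dCDB21]).

Fix $\tau\in(0,1/2)$ and put $\Lambda=(1+2\tau)/(1-2\tau)$. A *supermartingale* is a function $h\colon2^{<\omega}\to\mathbb R$ such that

$$h(t)\ge a\,h(t^\frown0)+(1-a)\,h(t^\frown1)\qquad\text{for all $t$ and all }a\in[1/2-\tau,1/2+\tau].$$

Supermartingales are closed under sums, positive multiples, adding constants and real-valued pointwise infima. They are also closed under averaging a pointwise bounded sequence with respect to a finitely additive measure on $\omega$.

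**Definition 4.1.** For a tree $p\subseteq2^{<\omega}$, let $c_p$ be the pointwise infimum of the non-negative supermartingales that are at least $1$ outside $p$. Let $\mathbb S_\tau$ be the set of trees $p$ for which $c_p$ is not identically $1$, ordered by inclusion.

Thus $c_p$ is a supermartingale with values in $[0,1]$, and $c_p\le c_{p\cap q}\le c_p+c_q$. If $p$ is a condition and $a=\inf c_p$, then minimality gives $c_p\le(c_p-a)/(1-a)$. Hence

$$\inf_tc_p(t)=0\qquad\text{for all }p\in\mathbb S_\tau.\tag{5}$$

In particular, the sets $\{p\mid c_p(t)<1/2\}$ witness that $\mathbb S_\tau$ is $\sigma$-linked.

Suppose that $h\ge0$ is a supermartingale with $h(t)<1$. Let $q$ consist of the initial segments of $t$ and of those $s\supseteq t$ such that $h<1$ on all nodes from $t$ to $s$. The function that equals $h$ on $\{s\in q\mid s\supseteq t\}$ and $1$ elsewhere is a supermartingale, so $c_q(t)\le h(t)$. Therefore $p\cap q$ is a condition if $c_p(t)+h(t)<1$.

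Each condition $p$ has arbitrarily long nodes $t$ with $c_p(t)<1$. Taking $h=0$ above, we see that the members of a generic filter $G$ have a unique common branch $S$. For general $h\ge0$, we have shown:

$$\text{if }c_p(t)+h(t)<1,\text{ then some }p'\le p\text{ forces }h(\dot S{\restriction}\ell)<1\text{ for all }\ell\ge|t|.\tag{6}$$

**Lemma 4.2.** *The following hold for supermartingales from $V$.*

(a) *Every non-negative supermartingale is bounded along $S$.*

(b) *For every $\varepsilon\in(\tau,1/2)$, the set $S$ $\varepsilon$-almost bisects all $X\in[\omega]^\omega\cap V$.*

(c) *Let $(h_n)\in V$ be a uniformly bounded sequence of supermartingales, let $\Xi\in V$ be a finitely additive probability measure on $\omega$, and put $g_\ell(n)=h_n(S{\restriction}\ell)$. Then $\int|g_k-g_\ell|\,d\Xi\to0$ as $k,\ell\to\infty$. In particular, $h(S):=\lim_\ell h(S{\restriction}\ell)$ exists for every bounded supermartingale $h$.*

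(d) *$c_p(S)=0$ if $p\in G$, and $c_p(S)=1$ if $p\in\mathbb S_\tau\setminus G$.*

(e) *If $h$ is a bounded supermartingale and $\Vdash h(\dot S)\ge a$, then $h(t)\ge a$ for all $t$.*

*Proof.* (a): Apply (6) to a small multiple of the supermartingale.

(b): For $r>0$ and either sign, Hoeffding's lemma shows that
$$h(t)=\exp\Big(r\sum_{i\in X\cap|t|}\big(\pm(t(i)-1/2)-\tau-r\big)\Big)$$
is a supermartingale. By (a), all limit points of $|S\cap X\cap n|/|X\cap n|$ are within $\tau+r$ of $1/2$.

(c): We may assume $0\le h_n\le1$. Fix rationals $0\le a<b\le1$, and let $u_n(t)$ count the upcrossings of $[a,b]$ by $h_n$ along $t$. Use Doob's strategy: start with capital $1$, and copy the increments of $h_n$ from each time it is at most $a$ until it is next at least $b$. This gives supermartingales $h_n^*$ with $(b-a)u_n(t)\le h_n^*(t)\le1+|t|$. Applying (a) to their $\Xi$-average yields
$$\sup_\ell\int u_n(S{\restriction}\ell)\,d\Xi(n)<\infty.$$
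In $V[G]$, extend $\Xi$ to all subsets of $\omega$ and regard it as a Radon measure on $\beta\omega$. Bounded sequences become continuous functions on $\beta\omega$. By monotone convergence, at almost every point the sequence $(g_\ell)$ passes from below $a$ to above $b$ only finitely often. As $a,b$ were arbitrary, $(g_\ell)$ converges almost everywhere, and hence in $L^1$.

(d): Let $q\le p$ and $0<\gamma<1$. By (5), there is $t$ with $c_q(t)<\gamma/2$. By (6) with $h=c_p/\gamma$, some extension of $q$ forces $c_p(\dot S)\le\gamma$. This proves the first statement. If $p\notin G$, some $q\in G$ is incompatible with $p$. Then $c_p+c_q\ge c_{p\cap q}\equiv1$, so $c_p(S)=1$.

(e): Adding a constant, assume $h\ge0$. If $h(t)<a'<a$, apply (6) to $h/a'$ and $p=2^{<\omega}$ to get a contradiction. $\square$

Let $\mathcal B$ be the space of names for reals that are forced to lie in some fixed bounded interval, modulo forced equality, with the supremum norm. For $\dot f\in\mathcal B$, define

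$$\mathcal E_t(\dot f)=\inf\{h(t)\mid h\text{ is a bounded supermartingale and }\Vdash\dot f\le h(\dot S)\}.$$

Then $\mathcal E_t$ is monotone and commutes with adding constants, and $\mathcal E_t(0)=0$ by Lemma 4.2(e). So $t\mapsto\mathcal E_t(\dot f)$ is a supermartingale bounded by $\|\dot f\|$.

Put $\psi(y)=\max\{y,\Lambda y\}$. The next lemma provides a linear expectation that stays below $\mathcal E_t$ even after reweighting by factors between $1$ and $\Lambda$.

**Lemma 4.3.** *For each $t$ there is a positive linear functional $L_t$ on $\mathcal B$ such that $L_t(1)=1$ and*

$$L_t\big(\psi(\dot f-\mathcal E_t(\dot f))\big)\le0\qquad\text{for all }\dot f\in\mathcal B.\tag{7}$$

*In particular, $L_t\le\mathcal E_t$.*

*Proof.* Let $\mathcal K$ be the convex cone of all finite sums $\sum_j\psi(h_j(\dot S))$, where the $h_j$ are bounded supermartingales with $h_j(t)=0$. We claim that no element of $\mathcal K$ is forced to be at least some constant $\gamma>0$.

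Suppose that $\Vdash\sum_j\psi(h_j(\dot S))\ge\gamma$. Choose $r>0$ and a smooth function $\chi$ with $\chi(0)=0$, $1+r\le\chi'\le\Lambda$ and $\chi''$ bounded, so close to $\psi$ on the ranges of the $h_j$ that $\Vdash\sum_j\chi(h_j(\dot S))\ge\gamma/2$. Let $Y(s)=\sum_j\chi(h_j(s))$. We show that $-e^{-KY}$ is a supermartingale for large $K$.

Fix a node $s$ and $a\in[1/2-\tau,1/2+\tau]$, and write
$$d_{j,b}=h_j(s^\frown b)-h_j(s),\qquad D=\max_{j,b}|d_{j,b}|,\qquad y_b=Y(s^\frown b)-Y(s).$$
Since $\chi'\ge0$ and the $h_j$ are supermartingales, Taylor's formula gives $ay_0+(1-a)y_1\le CD^2$, with $C$ independent of $s$ and $a$.

The contribution of $h_j$ to $y_0+y_1$ is at most $-r\max_b|d_{j,b}|$. This is clear if both increments are non-positive. If, say, $d_{j,0}>0$, then $d_{j,1}\le-\Lambda d_{j,0}$, and the contribution is at most $\Lambda d_{j,0}+(1+r)d_{j,1}\le rd_{j,1}$. Hence $\min_by_b\le-rD/2$. Using $e^{-x}\ge1-x+\frac12\min\{x,0\}^2$, we get

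$$ae^{-Ky_0}+(1-a)e^{-Ky_1}\ge1-KCD^2+\tfrac18\big(\tfrac12-\tau\big)K^2r^2D^2\ge1$$

for all sufficiently large $K$, independently of $s$ and $a$. So $-e^{-KY}$ is a bounded supermartingale. Its value at $t$ is $-1$, but its limit is forced to be at least $-e^{-K\gamma/2}$. This contradicts Lemma 4.2(e) and proves the claim.

By the Hahn–Banach theorem, we can separate $\mathcal K$ from the open convex cone of names bounded below by a positive constant. After normalising, we obtain a positive functional $L_t$ with $L_t(1)=1$ and $L_t\le0$ on $\mathcal K$. If $\Vdash\dot f\le h(\dot S)$, then
$$L_t\big(\psi(\dot f-h(t))\big)\le L_t\big(\psi(h(\dot S)-h(t))\big)\le0.$$
Letting $h(t)$ approach $\mathcal E_t(\dot f)$ gives (7). The last statement follows from $y\le\psi(y)$. $\square$

## 5. Models of $\mathfrak s_{1/2\pm\varepsilon}<\mathfrak s_{1/2}$

Let $V_0$ be obtained by adding strictly increasing Cohen reals $x_\xi\in\omega^\omega$ for $\xi<\lambda$, where $\lambda$ is uncountable. All models in this section are ccc extensions of $V_0$. We will carry a finitely additive measure along an iteration, an idea due to Shelah [She00]. The property to be preserved is that most $x_\xi$ infinitely often resemble samples from reweightings of this measure.

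A *charge* is a positive linear functional $\Theta$ on $\ell^\infty$ which vanishes on finitely supported sequences and satisfies $\Theta(1)\ge1$. It is a *mean* if $\Theta(1)=1$. We also view charges as finitely additive measures on $\omega$ and as Radon measures on $\beta\omega$. We write $u\Theta$ for the measure with density $u$ with respect to $\Theta$.

**Definition 5.1.** A *$\Theta$-test* is a function $M\colon\omega^{<\omega}\to\mathbb R$ such that $M(\varnothing)=0$ and, for all $\sigma$,

$$\sup_n|M(\sigma^\frown n)-M(\sigma)|\le1\qquad\text{and}\qquad\Theta\big(n\mapsto M(\sigma^\frown n)-M(\sigma)\big)\ge0.$$

The *defect* $d(\Theta)$ is the least $d\in[0,1]$ such that every $\Theta$-test $M$ satisfies

$$\limsup_{m\to\infty}\frac{M(x_\xi{\restriction}m)}m\ge-d\qquad\text{for all but countably many }\xi<\lambda.$$

**Lemma 5.2.** (a) *$d(\Theta')\le d(\Theta)+2\|\Theta-\Theta'\|$ for all charges $\Theta,\Theta'$.*

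(b) *In $V_0$, every charge has defect $0$.*

*Proof.* (a): If $M$ is a $\Theta'$-test and $\gamma=\|\Theta-\Theta'\|$, then $\sigma\mapsto(M(\sigma)+\gamma|\sigma|)/(1+\gamma)$ is a $\Theta$-test.

(b): Let $M$ be a $\Theta$-test and $\gamma>0$. For each $\sigma$, there are infinitely many $n$ with $M(\sigma^\frown n)\ge M(\sigma)-\gamma$. So every finite increasing sequence has arbitrarily long increasing extensions $\sigma$ with $M(\sigma)\ge-2\gamma|\sigma|$. It remains to note that all but countably many $x_\xi$ are Cohen over a model containing $M$. $\square$

**Lemma 5.3.** *Let $W$ be a ccc extension of $V_0$, let $\Xi\in W$ be a mean, and let $G$ be $\mathbb S_\tau$-generic over $W$. In $W[G]$ there is a mean $\Xi'$ extending $\Xi$ with the following properties.*

(a) *$d(u\Xi')\le d^W(u\Xi)$ for every $u\in\ell^\infty\cap W$ with $u\ge1$.*

(b) *For all $f\in[0,1]^\omega$ and $\gamma>0$ there is $f_0\in[0,1]^\omega\cap W$ such that, for all rational $\eta\in(0,\Lambda-1]$,*
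$$d\big((1+\eta f)\Xi'\big)\le d^W\big((1+\eta f_0)\Xi\big)+2\eta\gamma.$$

*Proof.* In $W$, fix the functionals $L_t$ from Lemma 4.3 and a name for a free ultrafilter $U$ on $\omega$. For $f\in\ell^\infty\cap W[G]$, take a name $\dot f$ that is forced to be bounded by a fixed integer, and put

$$\Xi'(f)=\lim_{k\to U}\ \Xi\big(n\mapsto L_{S{\restriction}k}(\dot f(n))\big).$$

This does not depend on the name. Indeed, suppose that $p\in G$ forces $\dot f=\dot g$. By Lemma 4.2(d), there is $C$ such that $\Vdash|\dot f(n)-\dot g(n)|\le Cc_p(\dot S)$ for all $n$. So $|L_t(\dot f(n))-L_t(\dot g(n))|\le Cc_p(t)$, and this tends to $0$ along $S$. Clearly, $\Xi'$ is a mean extending $\Xi$.

**Claim.** *Let $u,v\in\ell^\infty\cap W$ satisfy $1\le v\le u\le\Lambda v$, and let $\Theta=u\Xi$. If a charge $\Theta'\in W[G]$ extends $\Theta$ and satisfies $v\Xi'\le\Theta'\le\Lambda v\Xi'$, then $d(\Theta')\le d^W(\Theta)$.*

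*Proof of the claim.* Let $M$ be a $\Theta'$-test. In every generic extension, $u\Xi'$ satisfies the hypotheses on $\Theta'$ and the zero function is a test for it. So we can choose names for which the trivial condition forces that $\dot\Theta'$ satisfies the hypotheses and that $\dot M$ is a $\dot\Theta'$-test. In $W$, define
$$M_t(\sigma)=\mathcal E_t(\dot M(\sigma))\qquad\text{for }t\in2^{<\omega}.$$
We show that each $M_t$ is a $\Theta$-test. It is immediate that $M_t(\varnothing)=0$ and that the increments of $M_t$ are bounded by $1$.

Fix $\sigma$, and let $\dot f(n)=\dot M(\sigma^\frown n)$ and $h_n(t)=\mathcal E_t(\dot f(n))$. Then $\bar h(t)=\Theta(n\mapsto h_n(t))/\Theta(1)$ is a bounded supermartingale in $W$. In any generic extension, let $g_\ell(n)=h_n(S{\restriction}\ell)$, and note that each $g_\ell$ belongs to $W$. Since $\psi$ is $\Lambda$-Lipschitz, (7) gives
$$L_{S{\restriction}k}\big(\psi(\dot f(n)-g_\ell(n))\big)\le\Lambda|g_k(n)-g_\ell(n)|,$$
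where $g_\ell(n)$ is treated as a constant. By the hypotheses on $\Theta'$ and the definition of $\Xi'$,

$$\Theta'(f)-\Theta(g_\ell)=\Theta'(f-g_\ell)\le\Xi'\big(v\,\psi(f-g_\ell)\big)\le\Lambda\|v\|_\infty\sup_{k\ge\ell}\Xi(|g_k-g_\ell|).$$

By Lemma 4.2(c), the right side tends to $0$ as $\ell\to\infty$. It is therefore forced that
$$\dot M(\sigma)\le\dot\Theta'(\dot f)/\Theta(1)\le\bar h(\dot S).$$
By the definition of $\mathcal E_t$, we get $M_t(\sigma)\le\bar h(t)=\Theta(n\mapsto M_t(\sigma^\frown n))/\Theta(1)$. So $M_t$ is a $\Theta$-test.

Let $d=d^W(\Theta)$. For all but countably many $\xi$, we have $\limsup_mM_t(x_\xi{\restriction}m)/m\ge-d$ for every $t$. Fix such a $\xi$. Suppose that for some rational $b\in(d,1]$ and some $m_0$, a condition $p$ forces $\dot M(x_\xi{\restriction}m)\le-bm$ for all $m\ge m_0$. By Lemma 4.2(d), for these $m$,
$$\Vdash\dot M(x_\xi{\restriction}m)\le(-b+2c_p(\dot S))m,\qquad\text{and so}\qquad M_t(x_\xi{\restriction}m)\le(-b+2c_p(t))m.$$
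By (5), we can choose $t$ with $2c_p(t)<b-d$, a contradiction. This proves the claim.

Part (a) is the case $v=u$ of the claim.

For (b), work in the probability space $(\beta\omega,\Xi')$ of $W[G]$. Let $\mathcal F$ be the $\sigma$-algebra generated by the closures of the subsets of $\omega$ from $W$, and let $\bar f=\mathbb E[f\mid\mathcal F]$. There is a rational step function $f_0\in[0,1]^\omega\cap W$ with $\|f_0-\bar f\|_1<\gamma$. With the convention $0/0=0$, put

$$f^*=f+(1-f)\frac{(f_0-\bar f)^+}{1-\bar f}-f\,\frac{(\bar f-f_0)^+}{\bar f}.$$

Then $0\le f^*\le1$, $\mathbb E[f^*\mid\mathcal F]=f_0$ and $\|f^*-f\|_1=\|f_0-\bar f\|_1<\gamma$. So $\Theta'=(1+\eta f^*)\Xi'$ extends $(1+\eta f_0)\Xi$, lies between $\Xi'$ and $\Lambda\Xi'$, and is within $\eta\gamma$ of $(1+\eta f)\Xi'$. Now apply the claim with $v=1$, followed by Lemma 5.2(a). $\square$

**Lemma 5.4.** *Let $\delta\in[0,1/2)$ and $\eta_0=4\delta/(1-2\delta)$. Let $(V_\alpha)_{\alpha\le\kappa}$ be the models of a finite support iteration over $V_0$ of forcing notions $\mathbb S_{\tau_\alpha}$ with $\tau_\alpha\in(\delta,1/2)$. Write $d_\alpha$ for the defect in $V_\alpha$. Then there are means $\Xi_\alpha\in V_\alpha$, each extending the earlier ones, such that for all $\beta\le\kappa$:*

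(I) *$d_\beta(u\Xi_\beta)\le d_\alpha(u\Xi_\alpha)$ whenever $\alpha\le\beta$, $u\in\ell^\infty\cap V_\alpha$ and $u\ge1$;*

(II) *for each $f\in[0,1]^\omega\cap V_\beta$, we have $d_\beta((1+\eta f)\Xi_\beta)/\eta\to0$ as $\eta$ decreases to $\eta_0$ through the rationals.*

*Proof.* We construct names for the $\Xi_\beta$ by recursion. By Lemma 5.2(b), any mean can serve as $\Xi_0$. Successor steps follow from Lemma 5.3, since $\Lambda-1=4\tau_\alpha/(1-2\tau_\alpha)>\eta_0$. At limits of uncountable cofinality, take the union of the earlier means. Every sequence and every test then belongs to an earlier model, so (I) and (II) are inherited.

Now let $\operatorname{cf}(\beta)=\omega$. In $V_\beta$, the means extending all earlier $\Xi_\alpha$ form a non-empty weak\* compact convex set. Let $\Xi_\beta$ be an extreme point of this set.

For (I), work over $V_\alpha$, and let $\dot M$ be forced to be a $u\dot\Xi_\beta$-test. Take an increasing sequence $(\alpha_k)$ cofinal in $\beta$ with $\alpha_0=\alpha$. In $V_{\alpha_k}$, let $M_k(\sigma)$ be the infimum of the rationals $r$ such that the trivial condition of the remaining iteration forces $\dot M(\sigma)\le r$. Then $M_k(\varnothing)=0$, and the increments of $M_k$ are bounded by $1$. With $\Theta=u\Xi_{\alpha_k}$, the remaining iteration forces
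$$\Theta(1)\,\dot M(\sigma)\le(u\dot\Xi_\beta)\big(n\mapsto\dot M(\sigma^\frown n)\big)\le\Theta\big(n\mapsto M_k(\sigma^\frown n)\big).$$
So $M_k$ is a $u\Xi_{\alpha_k}$-test.

Let $d=d_\alpha(u\Xi_\alpha)$, and suppose that $\limsup_mM(x_\xi{\restriction}m)/m<-d$ in $V_\beta$. Then, for some rational $b>d$ and some $m_0$, a condition in the generic filter forces $\dot M(x_\xi{\restriction}m)\le-bm$ for all $m\ge m_0$. Its support lies below some $\alpha_k$, so $M_k(x_\xi{\restriction}m)\le-bm$ for all $m\ge m_0$. By (I) for the $\alpha_k$, this happens for only countably many $\xi$. This proves (I).

For (II), we use a classical argument on extreme extensions, due to Douglas and to Plachky. Let $\mathcal F$ be the $\sigma$-algebra on the Stone–Čech compactification of $\omega$ generated by the subsets of $\omega$ from the earlier models. Given $f\in[0,1]^\omega$, let $g=f-\mathbb E[f\mid\mathcal F]$. Both $(1+g)\Xi_\beta$ and $(1-g)\Xi_\beta$ are means extending all earlier ones, so $g=0$ almost everywhere by extremality. Hence, for each $\gamma>0$, there are $\alpha<\beta$ and $f_0\in[0,1]^\omega\cap V_\alpha$ with $\Xi_\beta(|f-f_0|)<\gamma$. By (I) and Lemma 5.2(a),
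$$d_\beta\big((1+\eta f)\Xi_\beta\big)\le d_\alpha\big((1+\eta f_0)\Xi_\alpha\big)+2\eta\gamma.$$
Thus (II) follows from the induction hypothesis. $\square$

**Theorem 5.5.** *Let $\delta\in[0,1/2)$, let $\kappa$ be regular and uncountable, and let $\lambda=\lambda^{\aleph_0}\ge\kappa$. Then there is a ccc extension in which $\mathfrak r_{1/2}=\aleph_1$, $\mathfrak s_{1/2}=\mathfrak c=\lambda$, and*

$$\begin{aligned}&\mathfrak r_{1/2\pm\varepsilon}=\aleph_1\ \text{ and }\ \mathfrak s_{1/2\pm\varepsilon}=\lambda&&\text{for }0<\varepsilon<\delta,\\&\mathfrak r_{1/2\pm\varepsilon}=\mathfrak s_{1/2\pm\varepsilon}=\kappa&&\text{for }\delta<\varepsilon<1/2.\end{aligned}$$

*Proof.* Over $V_0$, take an iteration of length $\kappa$ as in Lemma 5.4, in which every rational in $(\delta,1/2)$ occurs cofinally often as $\tau_\alpha$. Work in $V_\kappa$, where $\mathfrak c=\lambda$.

Let $\varepsilon>\delta$. By Lemma 4.2(b), the generic reals witness $\mathfrak s_{1/2\pm\varepsilon}\le\kappa\le\mathfrak r_{1/2\pm\varepsilon}$. The Cohen reals added at limit stages give $\operatorname{non}(\mathcal M)\le\kappa\le\operatorname{cov}(\mathcal M)$. By (1), both cardinals equal $\kappa$.

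Now let $T\subseteq\omega$ be arbitrary. Passing to the complement affects neither bisecting nor almost bisecting, so assume $\Xi_\kappa(T)\ge1/2$. For rational $\eta>\eta_0$, let $\Theta_\eta=(1+\eta1_T)\Xi_\kappa$ and

$$b_\eta=\frac{\Theta_\eta(T)}{\Theta_\eta(\omega)}\ge\frac{1+\eta}{2+\eta}=\frac12+\frac\eta{4+2\eta}.$$

The function $\sigma\mapsto\sum_{i<|\sigma|}(1_T(\sigma(i))-b_\eta)$ is a $\Theta_\eta$-test. Put $X_\xi=\operatorname{ran}(x_\xi)$. For all but countably many $\xi$, it follows that

$$\limsup_{n\to\infty}\frac{|T\cap X_\xi\cap n|}{|X_\xi\cap n|}\ge\frac12+\frac\eta{4+2\eta}-d_\kappa(\Theta_\eta)\qquad\text{for all rational }\eta>\eta_0.$$

We apply (II). If $\delta>0$, the right side tends to $1/2+\eta_0/(4+2\eta_0)=1/2+\delta$ as $\eta\downarrow\eta_0$. If $\delta=0$, it equals $1/2+\eta/4-o(\eta)$, which exceeds $1/2$ for small $\eta$.

In both cases, there are only countably many $\xi$ such that $T$ bisects $X_\xi$ or $\varepsilon$-almost bisects $X_\xi$ for some $\varepsilon<\delta$. Hence $\{X_\xi\mid\xi<\omega_1\}$ witnesses that the corresponding reaping numbers are $\aleph_1$. Likewise, any family of fewer than $\lambda$ sets fails on some $X_\xi$, so the corresponding splitting numbers are $\lambda$. $\square$

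Taking $\aleph_1<\kappa<\lambda$ gives the two constellations announced in the introduction: the first with $\varepsilon<\delta<\varepsilon'$, the second with $\delta=0$. Together with Theorem 3.4, this shows that each of the four inequalities in (1) not involving $\mathcal M$ is consistently strict.

## 6. Further Remarks

The case $\delta=0$ of Theorem 5.5 cannot be combined with $\mathfrak r_{1/2}<\operatorname{add}(\mathcal M)$, for the following reason.

**Fact 6.1.** *If $\mathfrak r_{1/2}<\mathfrak b$, then $\mathfrak r_{1/2}=\mathfrak r_{1/2\pm\varepsilon}$ for all sufficiently small $\varepsilon$.*

*Proof.* Otherwise, by monotonicity, a witness $\mathcal R$ for $\mathfrak r_{1/2}$ is smaller than $\mathfrak b$ and than every $\mathfrak r_{1/2\pm\varepsilon}$. Choose sets $S_i$ that $2^{-i-2}$-almost bisect all members of $\mathcal R$. As $|\mathcal R|<\mathfrak b$, there is an increasing sequence $(n_i)$ such that, for each $X\in\mathcal R$ and almost all $i$, the ratios for $S_i$ and $X$ are within $2^{-i-2}$ of $1/2$ from $n_i$ on. Let $S=\bigcup_i(S_i\cap[n_i,n_{i+1}))$. For $X\in\mathcal R$, all large $j$ and all $n$,
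$$\Big||S\cap X\cap n|-\tfrac12|X\cap n|\Big|\le n_j+2^{-j}|X\cap n|.$$
So $S$ bisects every member of $\mathcal R$, a contradiction. $\square$

Theorem 5.5 produces a jump at a single point $\delta$, and it does not determine the values at $\varepsilon=\delta$.

**Question C.** *Can the functions $\varepsilon\mapsto\mathfrak s_{1/2\pm\varepsilon}$ and $\varepsilon\mapsto\mathfrak r_{1/2\pm\varepsilon}$ take infinitely many values?*

We also leave open [FKL23, Question D], which asks whether the $\rho$-splitting number $\mathfrak s_\rho$ can depend on $\rho\in(0,1)$.
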